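\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Arg}{\operatorname{Arg}}

\title{Same-phase stable $W$-Eulerian polynomials and branch nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the finite and affine Coxeter groups for which the real-rootedness of the Eulerian polynomial survives weighting by length and by the positions of the descents. The weighted polynomials are real-rooted for all weights exactly when the Coxeter diagram has no branch node. In the unbranched types, including the exceptional ones, this is a multivariate $q$-analog of the conjectures of Brenti and of Dilks, Petersen, and Stembridge, now theorems. The proof needs no computer.

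It follows that finite buildings with a linear diagram have real-rooted $h$-polynomials. In contrast, the building of type $D_4$ over $\mathbb{F}_q$ has this property only for $q\le 3$. We also show that in type $D$ of large rank the multivariate statement fails even without the length weight. For arbitrary Coxeter groups we propose an analog of the Chudnovsky--Seymour theorem. We prove one direction in general, but obtain the other only in special cases.
\end{abstract}

\maketitle

\section{Introduction}

The Eulerian polynomial of a finite Coxeter group $W$ counts its elements by number of descents. Frobenius~\cite{Fro10} showed that its roots are real in type $A$. Brenti~\cite{Bre94} proved the same in type $B$, checked the exceptional types by computer, and conjectured the general statement. Dilks, Petersen, and Stembridge~\cite{DPS09} made the parallel conjecture for affine descents. The cases they left open were settled by Savage and Visontai~\cite{SV15} (types $D$ and $\widetilde B$) and by Yang and Zhang~\cite{YZ14} (type $\widetilde D$).

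Visontai and Williams~\cite{VW13} looked for a multivariate reason for these facts. They found stable refinements in types $A$, $B$, $\widetilde A$, and $\widetilde C$, with variables indexed by descent tops, and observed that the direct extension breaks down in type $D$. Descent tops depend on a permutation model. The refinement available in every Coxeter system $(W,S)$ has one variable for each generator:
\begin{equation}\label{eq:def}
 W(\x;\q)=\sum_{w\in W}\q_w\prod_{s\in\D(w)}x_s .
\end{equation}
Here $\D(w)$ is the descent set and $\q_w$ is the usual multiparameter version of $q^{\ell(w)}$. We call $\q$ \emph{admissible} if $\sum_w\q_w$ converges. For finite $W$, the polynomial \eqref{eq:def} is the flag $h$-polynomial of a building with parameters $\q$.

These polynomials need not be stable, even in type $A$~\cite{AN21}. We consider the weaker notion of Leake and Ryder~\cite{LR19}: a polynomial is \emph{same-phase stable} if it has only real roots after every substitution $x_s=\lambda_st$ with all $\lambda_s>0$. A \emph{branch node} of a Coxeter diagram is a node with at least three neighbors. Our main result is the following classification.

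\begin{thm}\label{thm:main}
For a finite or affine Coxeter system $(W,S)$, the following are equivalent.
\begin{enumerate}
\item The Coxeter diagram has no branch node.
\item $W(\x;\q)$ is same-phase stable for every admissible $\q$.
\item $W(\x;q)$ is same-phase stable for a sequence of equal parameters $q$ tending to $0$.
\end{enumerate}
\end{thm}

Thus the classical types treated in~\cite{VW13} are exactly those for which this refinement behaves well. The real-rootedness theorems in the branched types are more fragile, as the next result shows.

\begin{thm}\label{thm:D}
\begin{enumerate}
\item The $h$-polynomial of the building of type $D_4$ over $\mathbb{F}_q$ has only real roots if and only if $q\le3$.
\item For all sufficiently large $n$, the polynomial $D_n(\x;1)$ is not same-phase stable.
\end{enumerate}
\end{thm}

Several special cases of Theorem~\ref{thm:main} are known. Alexandersson and Nabawanda~\cite{AN21} proved same-phase stability in type $A$ at $q=1$. Savage and Visontai~\cite{SV15} proved the real-rootedness of the type $A$ Eulerian polynomials weighted by inversions or by the major index. Rank selection was treated by Athanasiadis, Douvropoulos, and Kalampogia-Evangelinou~\cite{ADK23} for simplicial posets, and by Br\"and\'en and Saud Maia Leite~\cite{BS24} for a much larger class that includes subspace lattices. Our argument in types $A$ and $B$ is the interlacing recursion of these papers, written in terms of cosets. As far as we know, the classification and Theorem~\ref{thm:D} are new, as are the arguments for types $F_4$, $\widetilde F_4$, and $\widetilde A$.

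Section~\ref{sec:prelim} collects the facts that we need about descents and about sums of complex numbers in a sector. Section~\ref{sec:finite} treats the finite unbranched types, and Section~\ref{sec:affine} the affine ones. Section~\ref{sec:branch} completes the proof of Theorem~\ref{thm:main} and proves Theorem~\ref{thm:D}. In Section~\ref{sec:conclusion} we state a conjecture for all Coxeter groups and prove it for a class of right-angled groups.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $[n]_q=1+q+\dots+q^{n-1}$, and $[n]_q!=[1]_q\cdots[n]_q$. For a statement $\mathcal S$, the symbol $\chi(\mathcal S)$ is $1$ if $\mathcal S$ holds and $0$ otherwise.

\subsection{$W$-Eulerian Polynomials}

Let $(W,S)$ be a Coxeter system with $S$ finite; see~\cite{BB05} for the standard facts used below. The descent set of $w\in W$ is $\D(w)=\{s\in S:\ell(ws)<\ell(w)\}$. In the geometric representation, with simple roots $\alpha_s$, we have $s\in\D(w)$ exactly when $w(\alpha_s)$ is negative.

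A \emph{parameter} $\q=(q_s)_{s\in S}$ is a family of positive numbers that agree on conjugate generators. For a reduced word $w=s_1\cdots s_k$ we put $\q_w=q_{s_1}\cdots q_{s_k}$. If all $q_s$ equal $q$, we write $q$ for $\q$. From now on $\q$ is admissible, so $W(\x;\q)$ is a polynomial with nonnegative coefficients and constant term $1$. It is multiplicative over the components of the diagram.

For $J\subseteq S$, let $W^J=\{u:\D(u)\cap J=\varnothing\}$ and $\pi_J=\sum_{v\in W_J}\q_v$. Every $w$ factors uniquely as $uv$ with $u\in W^J$ and $v\in W_J$. Lengths add in this factorization, and $\D(uv)\cap J=\D(v)$. Hence, if $w$ is chosen with probability $\q_w/\pi_S$, then
\begin{equation}\label{eq:void}
 \PP\bigl(\D(w)\cap J=\varnothing\bigr)=1/\pi_J .
\end{equation}

\begin{lem}\label{lem:mono}
Let $s\in S$, $J=S\setminus\{s\}$, $u\in W^J$, and $v\in W_J$.
\begin{enumerate}
\item If $v'\in W_J$ is a product of generators commuting with $s$, then $s\in\D(uvv')$ if and only if $s\in\D(uv)$.
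\item Let $\tau\in W_J$ be a reflection with $\ell(\tau v)>\ell(v)$. If $s\in\D(u\tau v)$, then $s\in\D(uv)$.
\item Let $r\in S$ satisfy $ru\in W^J$ and $\ell(ru)>\ell(u)$. If $s\in\D(uv)$, then $s\in\D(ruv)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $v'(\alpha_s)=\alpha_s$.

For (2), let $\beta$ be the positive root of $\tau$. Then $v^{-1}(\beta)$ is a positive root of $W_J$, so $(v(\alpha_s),\beta)=(\alpha_s,v^{-1}(\beta))\le0$. Therefore $u\tau v(\alpha_s)=uv(\alpha_s)+c\,u(\beta)$ for some $c\ge0$. The root $u(\beta)$ is positive because $u\in W^J$. So if $uv(\alpha_s)$ is positive, then so is $u\tau v(\alpha_s)$.

For (3), note that $\ell(ruvs)\le1+\ell(uvs)=\ell(uv)<\ell(ruv)$.
\end{proof}

\subsection{Same-Phase Stable Polynomials}

A nonzero real polynomial is same-phase stable if and only if, for every $\theta\in(0,\pi)$, it has no zero at which all variables are nonzero and have argument $\theta$. The property is preserved by products. By Hurwitz's theorem it is also preserved by nonzero limits, and in particular by setting variables to $0$ when the result is nonzero.

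\emph{In each proof of same-phase stability we fix $\theta\in(0,\pi)$ and give all variables nonzero values of argument $\theta$.}

\begin{defn}
A sequence $(F_0,\dots,F_r)$ of nonzero complex numbers is a \emph{fan} if its terms have arguments $\varphi_0\le\varphi_1\le\dots\le\varphi_r\le\varphi_0+\theta$.
\end{defn}

A fan remains a fan if we delete terms, repeat terms, or multiply terms by positive numbers. Since $\theta<\pi$, a nontrivial nonnegative combination of its terms is never zero. The next lemma is the standard recursion for interlacing sequences~\cite{SV15,Bra15}, evaluated at a point of the upper half-plane.

\begin{lem}\label{lem:fan}
Let $(F_0,\dots,F_r)$ be a fan and let $z\ne0$ have argument $\theta$. Then the numbers
\[
 G_c=z\sum_{i<c}F_i+\sum_{i\ge c}F_i\qquad(0\le c\le r+1)
\]
form a fan.
\end{lem}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. Extend the sequences by $F_{i+r+1}=zF_i$ and $\varphi_{i+r+1}=\varphi_i+\theta$. The $\varphi_i$ remain weakly increasing, and $G_c=F_c+\dots+F_{c+r}$. Thus $G_c$ is nonzero and has an argument $\psi_c$ in $[\varphi_c,\varphi_{c+r}]$, an interval of length at most $\theta$.

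The sum $M=F_{c+1}+\dots+F_{c+r}$ has an argument $\mu\in[\varphi_{c+1},\varphi_{c+r}]$. From $G_c=F_c+M$ and $G_{c+1}=M+F_{c+r+1}$ we get $\psi_c\le\mu\le\psi_{c+1}$. Finally, $G_{r+1}=zG_0$ gives $\psi_{r+1}=\psi_0+\theta$.
\end{proof}

We call $(G_c)$ the \emph{$z$-transform} of $(F_i)$. We also need the Bernoulli case of a theorem of Efron~\cite{Efr65}, and include a short proof.

\begin{lem}[Efron~\cite{Efr65}]\label{lem:efron}
Let $\omega_1,\dots,\omega_N>0$ and put $\omega_A=\prod_{a\in A}\omega_a$. If a real function $f$ on the subsets of $[N]$ is weakly decreasing under inclusion, then
\[
 p_c=\sum_{|A|=c}\omega_Af(A)\Big/\sum_{|A|=c}\omega_A
\]
is weakly decreasing in $c$.
\end{lem}

\begin{proof}
We must show that $\sum\omega_A\omega_{A'}(f(A)-f(A'))\ge0$, summed over $|A|=c$ and $|A'|=c+1$. Group the pairs by their intersection $I$ and their symmetric difference $T$, where $|T|=2j+1$. The weight is constant on a group. The group contributes a positive multiple of $\sum_Xf(I\cup X)-\sum_Yf(I\cup Y)$, where $X$ and $Y$ run over the subsets of $T$ of sizes $j$ and $j+1$. This is nonnegative because the inclusion graph between these two levels is regular.
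\end{proof}

\section{Same-Phase Stable $W$-Eulerian Polynomials}\label{sec:finite}

In this section the diagram is a path $s_1,\dots,s_n$ with arbitrary labels, and $W$ may be infinite. Put $W_k=\langle s_1,\dots,s_k\rangle$ and $x_k=x_{s_k}$. Let $U_k$ be the set of shortest representatives of the cosets $wW_{k-1}$ in $W_k$, with $W_0=U_0=\{e\}$. For $u\in U_k$ define
\[
 F^{(k)}_u=\sum_{v\in W_{k-1}}\q_{uv}\prod_{s\in\D(uv)}x_s,
\]
and put $F^{(0)}_e=1$. Then $W_k(\x;\q)=\sum_{u\in U_k}F^{(k)}_u$.

\subsection{Eulerian Polynomials of Types $A$, $B$, $H$, and $I$}

Call $U_k$ a \emph{chain} if it is finite and can be listed as $u_0,\dots,u_r$ so that each $u_{i+1}$ is longer than $u_i$ and is obtained from it by left multiplication by a generator. Call $W_k$ a \emph{tower} if $U_1,\dots,U_k$ are chains.

The group $A_k$ is a tower, since $U_j$ consists of the terminal subwords of $s_1s_2\cdots s_j$. So is $B_k$, numbered so that the bond $s_1s_2$ has label $4$: here $U_j$ consists of the terminal subwords of $s_j\cdots s_2s_1s_2\cdots s_j$.

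\begin{prop}\label{prop:tower}
Suppose that $W_{k-1}$ is a tower. For $u\in U_k$, let $c(u)$ be the number of $u'\in U_{k-1}$ with $s_k\in\D(uu')$. Then there is a fan $(G_c)$ such that
\begin{equation}\label{eq:tower}
 F^{(k)}_u=\q_uG_{c(u)}\qquad\text{for all }u\in U_k .
\end{equation}
In particular, $W_k(\x;\q)$ is same-phase stable.
\end{prop}

\begin{proof}
We use induction on $k$, and prove along the way that $(F^{(k)}_u)$ is a fan whenever $U_k$ is a chain. This holds trivially for $k=0$.

For $k\ge2$, write an element of $W_{k-1}$ as $u'v'$ with $u'\in U_{k-1}$ and $v'\in W_{k-2}$. The generators of $W_{k-2}$ commute with $s_k$, so Lemma~\ref{lem:mono}(1) gives
\begin{equation}\label{eq:rec}
 F^{(k)}_u=\q_u\sum_{u'\in U_{k-1}}x_k^{\chi(s_k\in\D(uu'))}F^{(k-1)}_{u'} .
\end{equation}
This formula is also valid for $k=1$.

By Lemma~\ref{lem:mono}(2), the elements $u'$ with $s_k\in\D(uu')$ are the first $c(u)$ elements of the chain $U_{k-1}$. Hence \eqref{eq:tower} holds with $(G_c)$ the $x_k$-transform of the fan $(F^{(k-1)}_{u'})$. If $U_k$ is a chain, then $c(u)$ is weakly increasing along it by Lemma~\ref{lem:mono}(3), so $(F^{(k)}_u)$ is a fan.

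Whether or not $U_k$ is a chain, $W_k(\x;\q)$ is a nontrivial nonnegative combination of the $G_c$. It is therefore nonzero.
\end{proof}

No assumption was made on the label of the last bond. Each of $A_n$, $B_n$, $H_3$, $H_4$, and $I_2(m)$ is obtained by attaching one node to an end of a diagram of type $A$, so we have the following.

\begin{cor}\label{cor:ABHI}
In types $A$, $B$, $H$, and $I$, the polynomial $W(\x;\q)$ is same-phase stable for every $\q$.
\end{cor}

\subsection{Eulerian Polynomials of Type $F$}

The group $F_4$ is not obtained from a tower by attaching an end node, because the cosets of $A_2$ in $B_3$ form a cube and not a chain. We repair this by averaging over the levels of the cube.

\begin{prop}\label{prop:F}
Let $N\ge2$. Suppose that $W_{N-1}$ has type $A_{N-1}$ and that the bond $s_{N-1}s_N$ has label $4$. Then $W_{N+1}(\x;\q)$ is same-phase stable.
\end{prop}

\begin{proof}
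Realize $W_N$ as the group of signed permutations, so that $s_N$ changes the sign in position $1$ and $s_{N-i}$ swaps positions $i$ and $i+1$. Then $W_{N-1}=\mathrm{Sym}(N)$, and $U_N$ consists of the increasing windows. Let $u_A\in U_N$ be the window whose negative entries are $-a$ for $a\in A\subseteq[N]$. Its weight is $\q_{u_A}=\omega_A$, where $\omega_a=q_{s_N}q_{s_{N-1}}^{a-1}$.

The elements $u'\in U_{N-1}$ correspond bijectively to the values $u'(1)\in[N]$. We have $s_N\in\D(u_Au')$ exactly when $u_A(u'(1))<0$, that is, when $u'(1)\le|A|$. Thus $c(u_A)=|A|$, and Proposition~\ref{prop:tower} gives
\[
 F^{(N)}_{u_A}=\omega_AG_{|A|}
\]
for a fan $(G_0,\dots,G_N)$. The numbers $K_c=G_c\sum_{|A|=c}\omega_A$ also form a fan. Let $(K'_0,\dots,K'_{N+1})$ be its $x_{N+1}$-transform.

Now fix $u\in U_{N+1}$ and put $f(A)=\chi(s_{N+1}\in\D(uu_A))$. For $a\notin A$, let $\tau$ be the reflection that changes the sign of the value $a$. Then $\tau u_A$ is longer than $u_A$ and lies in $u_{A\cup\{a\}}W_{N-1}$. By Lemma~\ref{lem:mono}(1) and (2), we get $f(A\cup\{a\})\le f(A)$.

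The averages in Lemma~\ref{lem:efron} therefore satisfy $1\ge p_0\ge\dots\ge p_N\ge0$. Put $p_{-1}=1$ and $p_{N+1}=0$. Formula \eqref{eq:rec}, whose derivation did not use the tower hypothesis, yields
\[
 F^{(N+1)}_u=\q_u\sum_{c=0}^NK_c\,(1-p_c+p_cx_{N+1})
 =\q_u\sum_{d=0}^{N+1}(p_{d-1}-p_d)K'_d .
\]
The fan $(K'_d)$ does not depend on $u$. Summing over $u$ expresses $W_{N+1}(\x;\q)$ as a nontrivial nonnegative combination of its terms.
\end{proof}

The case $N=3$ is $F_4$. This proves that (1) implies (2) in Theorem~\ref{thm:main} for finite $W$.

Consider a finite building of type $(W,S)$ in which each panel of type $s$ lies in $q_s+1$ chambers. Its flag $h$-polynomial is $W(\x;\q)$; see~\cite{Bjo84}. The $h$-polynomial of a type-selected subcomplex is obtained by setting some variables to $0$ and the others to $t$.

\begin{cor}
If the diagram of such a building has no branch node, then the building and all its type-selected subcomplexes have real-rooted $h$-polynomials.
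\end{cor}

\section{Same-Phase Stable $\widetilde W$-Eulerian Polynomials}\label{sec:affine}

\subsection{Affine Groups of Types $C$, $F$, and $G$}

The diagrams $\widetilde A_1$, $\widetilde G_2$, and $\widetilde C_n$ are obtained by attaching a last node to the towers $A_1$, $A_2$, and $B_n$, respectively. So Proposition~\ref{prop:tower} applies to them. The diagram $\widetilde F_4$ is the case $N=4$ of Proposition~\ref{prop:F}. The only unbranched affine diagrams that remain are the cycles.

\subsection{Affine Groups of Type $A$}

We first prove a statement about cyclic descents of independent random variables, which need not have the same distribution.

\begin{thm}\label{thm:cyclic}
Let $n\ge2$, let $X_1,\dots,X_n$ be independent random variables with values in $\{0,1,2,\dots\}$, and put $X_{n+1}=X_1$. Then
\[
 C(\x)=\E\prod_{i=1}^nx_i^{\chi(X_i>X_{i+1})}
\]
is same-phase stable.
\end{thm}

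\begin{proof}
By taking limits, we may assume that each $X_i$ takes the values $0,\dots,r$ and no others, all with positive probability. Cut the cycle open at $X_1$:
\[
 M(a,b)=\E\Bigl[x_1^{\chi(a>X_2)}\,x_2^{\chi(X_2>X_3)}\cdots x_n^{\chi(X_n>b)}\Bigr].
\]
Then $C(\x)=\sum_a\PP(X_1=a)M(a,a)$. It suffices to show that the numbers $M(a,a)$ are nonzero and lie in a sector of angle $\theta$.

Fix $b$. The sequence $(x_n^{\chi(a>b)})_{a=0}^r$ is a fan. Averaging over $X_i$ replaces a sequence $F(a)$ by
\[
 \sum_{a'}x_{i-1}^{\chi(a>a')}\,\PP(X_i=a')F(a'),
\]
which is again a fan by Lemma~\ref{lem:fan}. Hence each column $M(0,b),\dots,M(r,b)$ is a fan. By symmetry, each row $M(a,r),\dots,M(a,0)$, read with $b$ decreasing, is a fan.

Let $\Arg$ be the principal argument. Choose the following argument of $M(a,b)/M(0,r)$:
\[
 \varphi(a,b)=\Arg\frac{M(a,r)}{M(0,r)}+\Arg\frac{M(a,b)}{M(a,r)} .
\]
Both summands lie in $[0,\theta]$, and the first is weakly increasing in $a$.

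Let $a<b$. Since row $a$ is a fan, $\varphi(a,a)-\varphi(a,b)\in[0,\theta]$. The number $\varphi(b,b)-\varphi(a,b)$ lies in $[-\theta,2\theta]$ by its definition. Since column $b$ is a fan, it is also congruent modulo $2\pi$ to a number in $[0,\theta]$. These two numbers differ by at most $2\theta<2\pi$, so they are equal.

It follows that $|\varphi(a,a)-\varphi(b,b)|\le\theta$ for all $a$ and $b$. Thus the real numbers $\varphi(a,a)$ lie in an interval of length $\theta$.
\end{proof}

\begin{cor}\label{cor:affA}
For $n\ge3$, the polynomial $\widetilde A_{n-1}(\x;\q)$ is same-phase stable for every admissible $\q$.
\end{cor}

\begin{proof}
All generators are conjugate, so there is a single parameter $q$, and admissibility forces $q<1$. Number the generators $1,\dots,n$ around the cycle. Take $\PP(X_i=a)=(1-q)q^a$ in Theorem~\ref{thm:cyclic}, and let $\D'=\{i:X_i>X_{i+1}\}$. We claim that $\D'$ has the same law as $\D(w)$, where $w$ is chosen as in \eqref{eq:void}.

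A proper subset $J$ of the cycle is a union of maximal arcs, and different arcs involve disjoint sets of variables. An arc with $k$ nodes is disjoint from $\D'$ with probability
\[
 (1-q)^{k+1}\sum_{0\le a_0\le\dots\le a_k}q^{a_0+\dots+a_k}=\frac1{[k+1]_q!}.
\]
Hence $\PP(\D'\cap J=\varnothing)=1/\pi_J=\PP(\D(w)\cap J=\varnothing)$ for every proper $J$.

Neither $\D'$ nor $\D(w)$ can be all of $S$, the latter because the group is infinite. So for both random sets the alternating sum of these probabilities over all $J\subseteq S$ is zero, and the equality extends to $J=S$. The claim follows by inclusion--exclusion.
\end{proof}

This completes the proof that (1) implies (2) in Theorem~\ref{thm:main}.

\subsection{Affine Descents of Weyl Groups}

Let $W$ be an irreducible Weyl group with affine Coxeter system $(\widetilde W,\widetilde S)$. Let $\widetilde\D(w)\subseteq\widetilde S$ be the affine descent set of $w\in W$. By~\cite{DPS09}, the proportion of $w\in W$ with $\widetilde\D(w)\cap J=\varnothing$ is $1/|\widetilde W_J|$ for proper $J$, and is $0$ for $J=\widetilde S$. These are the limits of \eqref{eq:void} for $\widetilde W$ as $q$ increases to $1$. We obtain the following.

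\begin{cor}
In types $A$, $C$, $F_4$, and $G_2$, the polynomial $\sum_{w\in W}\prod_{s\in\widetilde\D(w)}x_s$, which is the flag $h$-polynomial of the reduced Steinberg torus, is same-phase stable.
\end{cor}

\section{Diagrams with a Branch Node}\label{sec:branch}

\subsection{Claws}

A \emph{claw} in a Coxeter diagram consists of a node and three pairwise nonadjacent neighbors of it. The next proposition holds for all Coxeter systems.

\begin{prop}\label{prop:claw}
If the diagram contains a claw $K$, then $W(\x;q)$ is not same-phase stable for any sufficiently small $q>0$.
\end{prop}

\begin{proof}
Put $x_s=t/q$ for $s\in K$, and $x_s=t$ otherwise. The element $w$ then contributes $q^{e(w)}t^{|\D(w)|}$, where $e(w)=\ell(w)-|\D(w)\cap K|$.

The length of $w$ is at least that of the longest element of $W_{\D(w)}$. Hence $e(w)\ge0$, with equality exactly when $w$ is a product of distinct commuting generators from $K$. For all other $w$ we have $e(w)\ge\max(1,\ell(w)-4)$, and there are at most $|S|^\ell$ elements of length $\ell$.

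As $q\to0$, the polynomial therefore tends to the independence polynomial $(1+t)^3+t$ of the claw. This cubic has positive derivative on $\mathbb R$, so it has two nonreal roots. Hurwitz's theorem gives the result.
\end{proof}

Every connected finite or affine diagram with a branch node is a tree, and so contains a claw. Thus (3) implies (1) in Theorem~\ref{thm:main}. Since (2) clearly implies (3), the theorem is proved.

\subsection{Buildings of Type $D_4$}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
The $h$-polynomial is $h(t)=\sum_wq^{\ell(w)}t^{|\D(w)|}$. By \eqref{eq:void},
\[
 (1+u)^4\,h\Bigl(\frac1{1+u}\Bigr)=\pi_S\sum_{J\subseteq S}\frac{u^{|J|}}{\pi_J}.
\]
A subset $J$ containing the central node has type $A_1$, $A_2$, $A_3$, or $D_4$, and $\pi_S=[2]_q[4]_q^2[6]_q$. Substituting $u=[2]_q/y$, we see that $h$ is real-rooted if and only if
\[
 f(y)=y\bigl((y+1)^3+y^2+3ry+3r'\bigr)+c
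\]
is real-rooted, where
\[
 r=\frac{1+q}{1+q+q^2},\qquad r'=\frac r{1+q^2},\qquad c=\frac1{(1+q^2)^2(1+q^2+q^4)} .
\]

For $q=2$ and $q=3$, the values of $f$ at $0,-\frac1{10},-\frac35,-2,-\infty$ alternate in sign, so $f$ has four real roots.

Let $q\ge4$ and put $\gamma=0.424-1.8r+3r'$. At $y=-\frac35$ we have
\[
 f=-0.6\gamma+c,\qquad f'=2\gamma+0.008-3r',\qquad f''=-4.08+6r .
\]
Here $0<c<2\cdot10^{-5}$, $3r'<0.043$, and $0.037<\gamma<0.424$. The lower bound on $\gamma$ is a direct computation for $q=4$, and follows from $r\le6/31$ for $q\ge5$.

From $1.8r<0.467-\gamma$ we get $-f''>2.52+3.3\gamma$. We also have $-f>0.59\gamma$ and $|f'|<2\gamma+0.008$. Consequently
\[
 ff''-(f')^2>(1.48\gamma+1.94\gamma^2)-(4\gamma^2+0.04\gamma)=\gamma(1.44-2.06\gamma)>0 .
\]
A real-rooted polynomial satisfies $(f')^2\ge ff''$ on all of $\mathbb R$, so $f$ is not real-rooted.
\end{proof}

\subsection{Eulerian Polynomials of Type $D$ at $q=1$}

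\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $X_1,\dots,X_n$ be independent and uniform on $[-1,1]$. Their joint law is invariant under $D_n$. So the descent set of a uniform element of $D_n$ has the following law: $0$ is a descent if $X_1+X_2<0$, and $i\ge1$ is a descent if $X_i>X_{i+1}$. Let $d$ be the number of descents among $0$ and $1$, and put $k=n-4$.

Suppose that $D_n(\x;1)$ is same-phase stable. Substitute
\[
 x_0=x_1=t,\qquad x_2=\varepsilon t,\qquad x_3=\dots=x_{n-2}=t/\varepsilon,\qquad x_{n-1}=\lambda t,
\]
multiply by $(\varepsilon/t)^k$, and let $\varepsilon\to0$. It follows that $P(t)+\lambda tQ(t)$ is real-rooted for every $\lambda>0$. Here $P$ and $Q$ are the conditional expectations of $t^d\chi(X_2<X_3)$ given
\[
 X_3>\dots>X_{n-1}<X_n\qquad\text{and}\qquad X_3>\dots>X_{n-1}>X_n,
\]
respectively. The normalizing constants have been absorbed into $\lambda$.

Write $X_3=1-2\sigma$. Given $X_2=v>0$, the expectation of $t^d$ is $v+(1-v)t$. The unconditional expectation of $t^d$ is $(1+t)^2/4$. Hence, for $\sigma\le\frac12$,
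\[
 4\,\E\bigl[t^d\chi(X_2<X_3)\mid\sigma\bigr]=(1+t)^2-4\sigma+4(1-t)\sigma^2 .
\]
Under the two conditionings, $\sigma$ has density proportional to $(1-\sigma)^k(k+\sigma)$ and $(1-\sigma)^{k+1}$, respectively. In both cases the event $\sigma>\frac12$ has exponentially small probability. The first two moments of $\sigma$ are
\[
 \frac{k+2}{(k+1)(k+3)},\quad\frac2{(k+1)(k+4)}
 \qquad\text{and}\qquad
 \frac1{k+3},\quad\frac2{(k+3)(k+4)} .
\]
Thus, uniformly for $t\in[-2,0]$,
\[
 4Q(t)=(1+t)^2-\frac4{k+3}+O(k^{-2}),\qquad
 P(t)-Q(t)=-\frac1{(k+1)(k+3)}+O(k^{-3}).
\]

For large $k$, the quadratic $Q$ therefore has two roots $b_1<b_2$ in $(-2,0)$ and is negative between them, while $P<0$ on $[b_1,b_2]$. So the function $-P/(tQ)$ is positive on $(b_1,b_2)$ and tends to $+\infty$ at both ends. Let $\lambda_0>0$ be its minimum, attained at $t_0$.

For $\lambda$ slightly less than $\lambda_0$, the polynomial $P+\lambda tQ$ has a root near $t_0$ by continuity, but it has no root in $(b_1,b_2)$. That root is not real, a contradiction.
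\end{proof}

\section{Conclusion and Further Remarks on Infinite Coxeter Groups}\label{sec:conclusion}

Chudnovsky and Seymour~\cite{CS07} proved that claw-free graphs have real-rooted independence polynomials. Leake and Ryder~\cite{LR19} showed that same-phase stability of the multivariate independence polynomial characterizes claw-free graphs. Theorem~\ref{thm:main} and Proposition~\ref{prop:claw} suggest a common generalization of these results and the theorem of Frobenius.

\begin{conj}\label{conj}
The polynomial $W(\x;\q)$ is same-phase stable for every admissible $\q$ if and only if the Coxeter diagram contains no claw.
\end{conj}

The ``only if'' direction is Proposition~\ref{prop:claw}. Propositions~\ref{prop:tower} and~\ref{prop:F} give the other direction for some groups that are neither finite nor affine, since the last label is arbitrary. We finish with one more family.

Following~\cite{CS07}, call a clique $K$ of a graph \emph{simplicial} if, for each $v\in K$, the set $K_v$ of neighbors of $v$ outside $K$ is a clique. Every component of a line graph has a nonempty simplicial clique. The proof below runs the recursion of~\cite{CS07} from a negative base point.

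\begin{prop}
Let $W$ be right-angled. Suppose that its diagram is claw-free and that each component has a nonempty simplicial clique. Then $W(\x;\q)$ is same-phase stable for every admissible $\q$.
\end{prop}

\begin{proof}
Put $\delta_s=q_s/(1+q_s)$. The probability that $J\subseteq\D(w)$ is $\prod_{s\in J}\delta_s$ if $J$ is an independent set of the diagram, and is $0$ otherwise. For an induced subgraph $G$, define
\[
 I_G=\sum_{J\subseteq G\text{ independent}}\ \prod_{s\in J}\delta_s(x_s-1).
\]
Then $I_S=W(\x;\q)/\pi_S$. By \eqref{eq:void}, the value of $I_G$ at $\x=0$ is $1/\pi_G>0$.

Call $G$ \emph{good} if each of its components has a nonempty simplicial clique. Let $K$ be a simplicial clique of a good graph $G$, and let $v\in K$. Then $K_v$ is simplicial in $G\setminus K$, since otherwise some node of $K_v$ would be the center of a claw containing $v$. Each component of $G\setminus K$ either is a component of $G$ or contains a nonempty $K_v$. Hence $G\setminus K$ is good.

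Let $\Sigma$ be the closed convex cone of complex numbers with argument in $[0,\theta]$. We prove by induction on $|G|$ that $I_G\ne0$ for good $G$, and that for each simplicial clique $K$ the ratio $\rho=I_G/I_{G\setminus K}$ lies in $\rho^0+\Sigma$. Here $\rho^0>0$ is the value of $\rho$ at $\x=0$.

The empty graph is trivial, and $\rho=1$ if $K$ is empty. For nonempty $K$, let $\rho_v$ be the ratio attached to the pair $(G\setminus K,K_v)$. Then $\rho=1+\sum_{v\in K}\delta_v(x_v-1)/\rho_v$, so
\[
 \rho-\rho^0=\sum_{v\in K}\delta_v\left(\frac{x_v}{\rho_v}+\frac{\rho_v-\rho_v^0}{\rho_v\,\rho_v^0}\right).
\]
By induction, either $\rho_v=\rho_v^0$ or $0\le\Arg\rho_v\le\Arg(\rho_v-\rho_v^0)\le\theta$. In both cases each summand lies in $\Sigma$. Thus $\rho\in\rho^0+\Sigma$, and in particular $I_G=\rho\,I_{G\setminus K}\ne0$.
\end{proof}

We have not proved Conjecture~\ref{conj} in general. It remains open even for paths with arbitrary labels, and for claw-free right-angled diagrams without a simplicial clique. Our results also give no new proof of the unweighted real-rootedness theorems in the branched types. Theorem~\ref{thm:D} shows that a proof in type $D$ cannot be valid for all values of $q$, nor for all positive weights on the generators.

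\end{document}
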